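# Soliton resolution and position shifts in second harmonic generation on a nonzero background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-distance behavior of the phase-matched second harmonic generation (SHG) equation when the incoming second harmonic tends exponentially to a nonzero constant. The fundamental pulse is an arbitrary square-integrable function, with no smallness, smoothness or spectral assumption. The second harmonic resolves into separated black solitons, and the fundamental energy rises by the same amount at each of them. The train is infinite unless the phase of the pulse is piecewise constant. The position of the $n$-th soliton is given, up to $o(1)$, by a ratio of Gram determinants. For smooth chirped pulses we evaluate this ratio and obtain the trajectories of the solitons, the shift caused by the incoming field, and the growth law $\chi/\log\chi$ for the energy. The solutions whose fundamental wave decays are also classified.

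*Keywords*: Second harmonic generation equation; Volterra operator; Soliton resolution; Position shifts

## 1. Introduction

In a quadratic crystal, a fundamental wave exchanges energy with a wave of twice its frequency [1]. With phase matching, and in characteristic coordinates, the fundamental field $q_1$ and the second harmonic $q_2$ satisfy
$$\partial_\chi q_1=-2q_2\bar q_1,\qquad \partial_\tau q_2=q_1^2. \tag{1.1}$$
The Goursat problem prescribes the pulse $q_1(0,\tau)$ and the incoming harmonic $q_2(\chi,-\infty)$.

Kaup found the Lax pair of Eq. (1.1) [2]. For pulses of constant phase the problem reduces to the Liouville equation and is solved explicitly [3, 4]. For modulated phases, particular solutions were constructed in Ref. [5], and approximate asymptotics were derived from the Gel'fand–Levitan–Marchenko equation in Ref. [6]. Sakhnovich solved the Goursat problem rigorously through Weyl functions and obtained explicit solutions by a generalized Darboux transformation [7]. Recently Jin and Guo [8] took $q_1\to0$ and a nonzero limit of $q_2$ as boundary conditions. They gave Riemann–Hilbert formulas for reflectionless solutions, computed a position shift for two breathers, and left the asymptotics of general solutions open.

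Infinite soliton trains are known for other integrable equations. Examples are Khruslov's asymptotic solitons for step-like KdV data [9], whose phases are ratios of Gram determinants, and the pulses in a Maxwell–Bloch amplifier [10]. Those results describe solitons of fixed index. To our knowledge, no rigorous asymptotic description has been given for Eq. (1.1) with a general phase-modulated pulse on a nonzero background.

We keep the nonzero background $q_2(\chi,-\infty)\to g$ and allow any pulse in $L^2(\mathbb R)$. For each fixed $\tau\le+\infty$ we prove that, as $\chi\to\infty$,
$$q_2=g\prod_{n<N}\tanh\big(\chi_n-2|g|\chi\big)+o(1),\qquad \int_{-\infty}^{\tau}|q_1|^2=|g|\sum_{n<N}\big[1+\tanh(2|g|\chi-\chi_n)\big]+o(1).$$
The number $N\le\infty$ and the positions $\chi_n$ depend on $\tau$ and are computed from the data. Thus the interaction of two reflectionless waves is replaced by that of infinitely many solitons produced by arbitrary data. We also show that the condition $q_1\to0$ forces $N=0$ and excludes breathers in this class. No formula of Ref. [8] is used.

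The paper is arranged as follows. In Section 2 we linearize the problem with a Volterra operator and prove the main estimate. In Section 3 we count the solitons and prove the resolution (Theorem 1). In Section 4 we compute the positions, first for arbitrary pulses (Theorem 2) and then in closed form for chirped pulses (Theorem 3). Section 5 concludes.

## 2. Volterra operator approach

### 2.1. Direct scattering

Put $q_1=\sqrt g\,u(2|g|\chi,\tau)$ and $q_2=g\,q(2|g|\chi,\tau)$, and write $\chi$ again for $2|g|\chi$. The problem becomes
$$u_\chi=-q\bar u,\qquad q=\gamma(\chi)+\int_{-\infty}^\tau u^2,\qquad u(0,\cdot)=f=x+iy,\qquad \chi\ge0. \tag{2.1}$$
Throughout, $f\in L^2(\mathbb R)$ is nonzero, $\gamma$ is continuous, and
$$|\gamma(\chi)-1|\le Ce^{-\alpha\chi}\quad\text{for some }0<\alpha<1.$$

Eq. (2.1) is an ordinary differential equation in $L^2(\mathbb R)$ with a locally Lipschitz right-hand side. The energy $E=\int_{-\infty}^\tau|u|^2$ satisfies $E_\chi=|\gamma|^2-|q|^2$, so the solution is unique and global. The fields at time $\tau$ depend only on $f1_{(-\infty,\tau)}$. It therefore suffices to treat $\tau=+\infty$, and we write $q(\chi)$ and $E(\chi)$ for these values.

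For $a,b\in L^2$ we write $a^Tb=\int ab$ and $a^*b=\int\bar ab$. The corresponding rank-one operators are $ab^T$ and $ab^*$. Constants $C$ depend only on $f$ and $\gamma$. For a function $\mathcal F$ holomorphic near the disc $|\xi|\le\rho$, its maximum modulus on that disc is $\|\mathcal F\|_\rho$.

With $\gamma=\gamma_1+i\gamma_2$, the real form of the $\chi$-part of the Lax pair is
$$\psi'=\begin{pmatrix}-\gamma_1&\xi-\gamma_2\\-\xi-\gamma_2&\gamma_1\end{pmatrix}\psi. \tag{2.2}$$
For $|\xi|<1$ let $b=\sqrt{1-\xi^2}$, and let $z=\xi/(1+b)$ be the uniformization variable. Then
$$\xi=\frac{2z}{1+z^2},\qquad b=\frac{1-z^2}{1+z^2},\qquad |z|\le|\xi|,\qquad |b-1|\le|\xi|^2.$$
For $|\xi|\le\frac12$ we have $2\operatorname{Re}b>\alpha$. Levinson's integral equations [11, Ch. 3] then give Jost solutions
$$\psi_-=e^{-b\chi}\big[(1,z)^T+O(e^{-\alpha\chi})\big],\qquad \psi_+=e^{b\chi}\big[(z,1)^T+O(e^{-\alpha\chi})\big]. \tag{2.3}$$
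They are holomorphic near this disc and real for real $\xi$, the errors are uniform in $\xi$, and $\det(\psi_-,\psi_+)=1-z^2$.

Write $\psi_-(0,\xi)=(a_1(\xi),a_2(\xi))^T$. Every solution of Eq. (2.2) satisfies $\operatorname{Im}(\bar\psi_1\psi_2)'=-\operatorname{Im}\xi\,|\psi|^2$, and hence
$$\operatorname{Im}(\bar a_1a_2)=\operatorname{Im}\xi\int_0^\infty|\psi_-|^2d\chi. \tag{2.4}$$
We also need $\psi_0(\chi)=(1,i)\psi_-(\chi,0)$. It is the solution of $\psi_0'=-\gamma\bar\psi_0$ with $\psi_0\sim e^{-\chi}$.

### 2.2. Reconstruction of the potentials

The pulse defines a real Hilbert–Schmidt Volterra operator
$$(Ah)(\tau)=\int_{-\infty}^\tau\operatorname{Im}\big(\overline{f(\tau)}f(\sigma)\big)h(\sigma)\,d\sigma,\qquad A-A^T=xy^T-yx^T. \tag{2.5}$$
The next formula is an operator-valued form of the Darboux formula of Ref. [7]. Its proof follows the factorization method for the Toda lattice [12].

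**Proposition 1.** *Let $\Phi'=-\gamma\bar\Phi-iA\Phi$ with $\Phi(0)=f$, and let $S=I+\int_0^\chi\operatorname{Re}(\Phi\Phi^*)\,ds$. Then*
$$q=\gamma+\Phi^TS^{-1}\Phi,\qquad E=\Phi^*S^{-1}\Phi. \tag{2.6}$$

*Proof.* Let $R_u$ and $A_u$ be the Volterra operators whose kernels are the real and imaginary parts of $k(\tau,\sigma)=\bar u(\tau)u(\sigma)$, $\sigma<\tau$. Eq. (2.1) reads $u'=-\gamma\bar u-(R_u+iA_u)u$. Moreover
$$\operatorname{Im}k_\chi=\operatorname{Im}\big[(q(\tau)-q(\sigma))\bar u(\tau)\bar u(\sigma)\big]=\operatorname{Im}\int_\sigma^\tau k(\tau,t)\overline{k(t,\sigma)}\,dt,$$
so $A_u'=A_uR_u-R_uA_u$. Define $L$ by $L'=LR_u$ and $L(0)=I$. Then $LA_uL^{-1}=A$ for all $\chi$, and therefore $Lu=\Phi$. Since $R_u+R_u^T=\operatorname{Re}(uu^*)$, we also have $LL^T=S$. Now use $q=\gamma+u^Tu$ and $E=u^*u$. ∎

The spectrum of $A$ is $\{0\}$, so we can define
$$Z=z(A),\qquad B=b(A),\qquad F_s=e^{s(B-I)}.$$
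The following is the zero-type case of the Krein–de Branges formula [13]. We include a proof.

**Proposition 2.** *For every $\varepsilon>0$ we have $\|(I-\lambda A)^{-1}\|\le C_\varepsilon e^{\varepsilon|\lambda|}$. Consequently*
$$\|A^k\|+\|Z^k\|\le C_\varepsilon(\varepsilon/k)^k\quad(k\ge1),\qquad \|F_s\|\le Ce^{C|s|^{1/3}}. \tag{2.7}$$

*Proof.* We have $(I-\lambda A)^{-1}h=h+\lambda(-y,x)\Psi$, where
$$\Psi_\tau=\lambda\binom xy(-y,x)\Psi+\binom xy h,\qquad\Psi(-\infty)=0.$$
Take a step function $f_\delta$ with $\|f-f_\delta\|\le\delta$. On each of its finitely many intervals, rotate the coordinates so that $f_\delta$ is real, and conjugate the system by $\operatorname{diag}(\delta^{1/2},\delta^{-1/2})$. The coefficient matrix then has norm at most $|\lambda|(\delta|f|^2+\delta^{-1}|f-f_\delta|^2)$. By Gronwall's inequality, every propagator is bounded by $C_\delta\exp(|\lambda|\delta(\|f\|^2+1))$. This proves the resolvent bound.

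Cauchy's formula now gives $\|\mathcal F(A)\|\le C_\varepsilon e^{\varepsilon/\rho}\|\mathcal F\|_\rho$. Take $\rho=\varepsilon/k$ and rename $\varepsilon$ for the first bound in (2.7). Take $\rho=\frac12(1+|s|)^{-1/3}$ for the second. ∎

### 2.3. The Gramian of the growing mode

Define
$$v=B^{-1}\big(a_1(A)y-a_2(A)x\big),\qquad \phi=(Z-i)^{-1}v,\qquad W=\frac12\sum_{k\ge0}(Z^kv)(Z^kv)^T. \tag{2.8}$$
The pair $(\operatorname{Re}\Phi,\operatorname{Im}\Phi)$ solves Eq. (2.2) with $\xi$ replaced by $A$. It therefore equals $\psi_+(\chi,A)p_++\psi_-(\chi,A)p_-$ with real vectors $p_\pm$, and Cramer's rule gives $p_+=(I+Z^2)^{-1}v$. By (2.3),
$$\Phi(s)=e^{sB}\phi+e^{sB}\mathcal E_s(A)v+\Phi_-(s),\qquad \|\mathcal E_s\|_{1/2}\le Ce^{-\alpha s},\qquad\|\Phi_-(s)\|\le Ce^{-s}\|F_{-s}\|. \tag{2.9}$$

The identity $W-ZWZ^T=\frac12vv^T$ implies
$$BW+WB^T=\operatorname{Re}(\phi\phi^*),\qquad W+UWU^T=-\phi\phi^T, \tag{2.10}$$
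where $U=B-iA=-(Z+i)(Z-i)^{-1}$. To check the first relation, multiply it by $I+Z^2$ on the left and by the transpose on the right. For the second, do the same with $Z-i$.

Let $N\le\infty$ be the rank of $W$. Let $\nu_0\ge\nu_1\ge\cdots$ be its positive eigenvalues, with real orthonormal eigenvectors $\eta_k$. We set
$$\chi_n=-\tfrac12\log\nu_n. \tag{2.11}$$
Let $P_n$ be the projection onto $\eta_0,\dots,\eta_{n-1}$, and put $Q_n=I-P_n$. Let $\mathcal K_n=\operatorname{span}\{A^kv:k<n\}$. The closure $\mathcal K$ of $\bigcup\mathcal K_n$ is invariant under $A$ and equals $\overline{\operatorname{Ran}W}$. We denote its projection by $P_\infty$ and put $Q_\infty=I-P_\infty$.

**Proposition 3.** *Let $N=\infty$. Then $\nu_{n+1}/\nu_n\to0$. For each $\varepsilon>0$, $\nu_n\le(\varepsilon/n)^{2n}$ for large $n$.*

*Proof.* The operator $W-ZQ_nWZ^T=\frac12vv^T+ZP_nWZ^T$ has rank at most $n+1$. Hence $\nu_{n+1}\le\|Z(P_\infty-P_n)\|^2\nu_n$, and the norm tends to zero because $Z$ is compact. Likewise $W-Z^nW(Z^n)^T$ has rank at most $n$, so $\nu_n\le\|Z^n\|^2\|W\|$. Now apply (2.7). ∎

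Let $\rho\le\frac12$. A function holomorphic near $|\xi|\le\rho$ is holomorphic in $z$ for $|z|\le\rho/3$, so
$$|\eta^T\mathcal F(A)v|\le\|\mathcal F\|_\rho\sum_k(3/\rho)^k|\eta^TZ^kv|.$$
Fix an integer $J\ge6\varepsilon/\rho$. Bound $|\eta^TZ^kv|$ by $\sqrt2\|W^{1/2}\eta\|$ for $k<J$, and by (2.7) for $k\ge J$. This gives
$$|\eta^T\mathcal F(A)v|\le C_\varepsilon\|\mathcal F\|_\rho\Big[\Big(\frac3\rho\Big)^J\|W^{1/2}\eta\|+\Big(\frac{3\varepsilon}{\rho J}\Big)^J\|\eta\|\Big]. \tag{2.12}$$

The main estimate says that, on vectors nearly annihilated by $W$, the operator $A^T$ acts as if its norm were $o(1/n)$.

**Proposition 4.** *There is a constant $C_0$ with the following property. Let $\varepsilon>0$ and $n\ge n_0(\varepsilon)$. Suppose that a complex vector $\eta$ satisfies either*

*(i) $\|W^{1/2}\eta\|\le(\varepsilon/n)^n\|\eta\|$, or (ii) $\eta\perp\mathcal K_n$.*

*Then, for all $\mathcal F$ holomorphic near $|\xi|\le24\varepsilon/n$,*
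$$\|\mathcal F(A^T)\eta\|\le C_0\|\mathcal F\|_{24\varepsilon/n}\|\eta\|. \tag{2.13}$$

*Proof.* Put $r=12\varepsilon/n$, let $|\xi|=r$, and set $h=(\xi-A^T)^{-1}\eta$. For large $n$,
$$|h^Tv|=|\eta^T(\xi-A)^{-1}v|\le C_\varepsilon r^{-1}2^{-n}\|\eta\|\le\|\eta\|.$$
In case (i) this is (2.12) with $\rho=r/2$ and $J=n$. In case (ii) it follows from the Neumann series and (2.7).

Let $\mathcal G$ be one of $a_1,a_2,b$. Then $\mathcal G(A)=\mathcal G(\xi)-(\xi-A)\mathcal G_\xi(A)$, where the divided difference $\mathcal G_\xi(A)$ is bounded uniformly for $|\xi|\le\frac14$. Since $h^T(\xi-A)=\eta^T$ and $Bv=a_1(A)y-a_2(A)x$, we obtain
$$a_1(\xi)\,h^Ty-a_2(\xi)\,h^Tx=O(\|\eta\|).$$
The vector $(a_1,a_2)$ is bounded and bounded away from zero. An orthogonal decomposition in $\mathbb C^2$ therefore gives
$$(h^Tx,h^Ty)=t\,(a_1,a_2)+e,\qquad |e|\le C\|\eta\|,\qquad |t|+|e|\le C\|h\|.$$
Take the imaginary part of $h^*\eta=\xi\|h\|^2-h^*A^Th$ and use (2.5) and (2.4):
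$$\operatorname{Im}h^*\eta=\operatorname{Im}\xi\,\|h\|^2+\operatorname{Im}\big(\overline{h^Tx}\;h^Ty\big)=\operatorname{Im}\xi\Big(\|h\|^2+|t|^2\!\int_0^\infty\!|\psi_-|^2\Big)+O(\|h\|\|\eta\|).$$
Hence $|\operatorname{Im}\xi|\,\|h\|\le C\|\eta\|$ on $|\xi|=r$, with $C$ independent of $\varepsilon$ and $n$.

The function $(\xi-r^2/\xi)(\xi-A^T)^{-1}\eta$ is holomorphic for $\xi\neq0$, including at infinity. On $|\xi|=r$ its norm is $2|\operatorname{Im}\xi|\,\|h\|$. By the maximum principle, $\|(\xi-A^T)^{-1}\eta\|\le C\|\eta\|/r$ on $|\xi|=2r$. Cauchy's formula on this circle gives (2.13). ∎

**Proposition 5.** *Let $N=\infty$. The compressions of $A$ to $\operatorname{Ran}P_n$ and to $\mathcal K_n$ have spectral radius $o(1/n)$.*

*Proof.* Let $\xi\ne0$ be an eigenvalue of the transposed compression, with eigenvector $h$. Then $\eta=(\xi-A^T)h$ is nonzero and orthogonal to the subspace. It therefore satisfies (i), by Proposition 3, or (ii). Since $h\perp\eta$,
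$$\|\eta\|\le\|\xi h-\eta\|=\|A^T(\xi-A^T)^{-1}\eta\|.$$
Put $r'=24\varepsilon/n$. If $|\xi|>r'$, then (2.13) gives $1\le C_0r'/(|\xi|-r')$. Thus $|\xi|\le(C_0+1)r'$ in all cases, and $\varepsilon$ is arbitrary. ∎

## 3. Soliton solutions

### 3.1. The number of solitons

Let $m$ be the least number of intervals into which $\mathbb R$ can be divided so that, on each of them, $f$ is a constant times a real function. Put $m=\infty$ if there is no such division. Define
$$v_0=\operatorname{Im}\big(\overline{\psi_0(0)}\,f\big)=a_1(0)y-a_2(0)x,$$
so that $v-v_0\in\operatorname{Ran}A$.

**Proposition 6.** *If $m=\infty$, then $N=\infty$. If $m<\infty$, then $N=m-1$ when $v_0$ vanishes on the first interval, and $N=m$ otherwise.*

*Proof.* A vector $\eta\in\ker W$ satisfies (i) for all $n$, so $A^T\eta=0$ by (2.13). Hence $\operatorname{Ran}A\subset\mathcal K$, and $\mathcal K=\operatorname{span}\{v_0\}+\overline{\operatorname{Ran}A}$.

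Let $m<\infty$. Then $f=\sum_{k=1}^me^{i\theta_k}f_k$, where the $f_k$ are nonzero real functions on consecutive intervals and adjacent phases differ modulo $\pi$. We have $A=\sum_{j>k}\sin(\theta_k-\theta_j)f_jf_k^T$, whose range is spanned by $f_2,\dots,f_m$. The claim follows.

Let $m=\infty$. Consider the Lebesgue points of $f$ at which $f\ne0$. Call $\tau_1<\dots<\tau_k$ a chain if consecutive phases differ modulo $\pi$. The maximal length of a chain ending at $\tau$ is nondecreasing in $\tau$, and it increases strictly between points whose phases differ. If it were bounded, its level sets would give $m<\infty$. So there are chains of every length $k$. Averaging the kernel of $A$ over small intervals around the points of a chain gives, in the limit, a strictly lower triangular matrix with nonzero subdiagonal. Hence $\operatorname{rank}A\ge k-1$ for all $k$. ∎

### 3.2. Resolution into solitons

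**Theorem 1.** *For all data as in Section 2.1, as $\chi\to\infty$,*
$$q(\chi)=\prod_{n<N}\tanh(\chi_n-\chi)+o(1),\qquad E(\chi)=\sum_{n<N}\big[1+\tanh(\chi-\chi_n)\big]+o(1). \tag{3.1}$$
*If $N=\infty$, then $\chi_{n+1}-\chi_n\to\infty$ and $E(\chi)\le(2+o(1))\chi/\log\chi$.*

We use two standard facts about a Hilbert–Schmidt operator $K$ with eigenvalues $\lambda_i$ [14]. The determinant $\det_2(I+K)=\prod(1+\lambda_i)e^{-\lambda_i}$ is continuous in the Hilbert–Schmidt norm. If $K$ is of trace class, then $\operatorname{tr}K=\sum\lambda_i$ (Lidskii's theorem).

*Proof.* The last sentence follows from (3.1) and Proposition 3. We prove (3.1) in three steps.

**Step 1: sum rules.** Put $c_k=\nu_k^{-1/2}\eta_k^T\phi$. We claim that, if $N=\infty$,
$$\sum_{k<n}|c_k|^2=2n+o(1),\qquad 1+\sum_{k<n}c_k^2=(-1)^n+o(1)\qquad(n\to\infty). \tag{3.2}$$
If $N<\infty$, the same argument gives both relations exactly at $n=N$.

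By (2.10), $|c_k|^2=2\eta_k^TB\eta_k$. The operator $B-I$ is of trace class, being $A^2$ times a bounded operator. Its restriction to $\mathcal K$ has spectrum $\{0\}$. Hence $\operatorname{tr}P_n(B-I)\to0$, which is the first relation.

Let $W_n$ and $U_n$ be the compressions of $W$ and $U$ to $\operatorname{Ran}P_n$, and put $K=U-I$. In the Hilbert–Schmidt norm, $P_nKP_n$ tends to $KP_\infty$, whose spectrum is $\{0\}$. So $\|U_n^{-1}\|$ is bounded for large $n$, and $\det_2(I+P_nKP_n)\to1$. By Proposition 5, $\operatorname{tr}P_nAP_n\to0$. Therefore
$$\det U_n={\det}_2(I+P_nKP_n)\,\exp\big(\operatorname{tr}P_n(B-I)-i\operatorname{tr}P_nAP_n\big)\to1.$$
The second identity in (2.10) gives
$$1+\sum_{k<n}c_k^2=\frac{\det(W_n+P_n\phi\phi^TP_n)}{\det W_n}=(-1)^n\frac{\det(U_nW_nU_n^T+P_nUQ_nWU^TP_n)}{\det W_n}.$$
The last quotient equals $(\det U_n)^2\det(I+X_n)$, where the trace norm of $X_n$ is at most $C\nu_{n-1}^{-1}\sum_{k\ge n}\nu_k$. This tends to zero by Proposition 3, and (3.2) follows. In particular the $c_k$ are bounded.

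**Step 2: reduction to $W$.** Let $G=\int_0^\infty\operatorname{Re}(\Phi_-\Phi_-^*)\,ds$, which is compact and nonnegative. Put
$$G_0=Q_\infty GQ_\infty,\qquad S_0=I+G_0+e^{2\chi}W.$$
Call a vector $h$ *negligible* if $\|S_0^{-1/2}h\|$ is exponentially small in $\chi$. Call an operator $D$ negligible if $\|S_0^{-1/2}DS_0^{-1/2}\|$ is exponentially small.

Apply (2.12) with $\rho$ fixed, $\varepsilon=1$ and $J=\lceil2\chi/\log\chi\rceil$. Uniformly in $\mathcal F$, we get
$$\|S_0^{-1/2}\mathcal F(A)v\|\le e^{-\chi+o(\chi)}\|\mathcal F\|_\rho. \tag{3.3}$$

Formulas (2.6) are unchanged if $\Phi$ and $S$ are replaced by $\hat\Phi=F_{-\chi}\Phi$ and $\hat S=F_{-\chi}SF_{-\chi}^T$. For $0\le s\le\chi$, write $F_{-\chi}\Phi(s)=\Phi_0+\Phi_1+\Phi_2$ according to the three terms of (2.9). We have $\|e^{(s-\chi)(b-1)}\|_\rho\le e^{\chi\rho^2}$, and $\rho$ is arbitrary. So (3.3) and (2.7) give, uniformly in $s$,
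$$\|S_0^{-1/2}\Phi_0\|\le e^{s-\chi+o(\chi)},\qquad \|S_0^{-1/2}\Phi_1\|\le e^{-\alpha\chi+o(\chi)},\qquad\|\Phi_2\|\le e^{-s+o(\chi)}.$$
Thus $\hat\Phi(\chi)-e^\chi\phi$ is negligible. All the products $\Phi_j\Phi_k^*$ other than $\Phi_0\Phi_0^*$ and $\Phi_2\Phi_2^*$ are also negligible.

By (2.10),
$$\int_0^\chi\operatorname{Re}(\Phi_0\Phi_0^*)\,ds=e^{2\chi}W-F_{-\chi}WF_{-\chi}^T.$$
The last term is negligible, by (3.3) applied to each vector $F_{-\chi}Z^kv$. The part of $F_{-\chi}GF_{-\chi}^T$ coming from $s>\chi$ is negligible by (2.9). Hence, up to a negligible operator,
$$\hat S=S_0+D,\qquad D=F_{-\chi}(I+G)F_{-\chi}^T-I-G_0,\qquad\|D\|\le e^{o(\chi)}.$$

Let $Q$ be the spectral projection of $W$ for the interval $[0,e^{-\chi}]$, and put $D_1=QDQ$. Since $\|S_0^{-1/2}(I-Q)\|\le e^{-\chi/2}$, the difference $D-D_1$ is negligible. Vectors in $\operatorname{Ran}Q$ satisfy condition (i) of Proposition 4 with $\varepsilon=1$ and $n=\lfloor\chi^{2/3}\rfloor$. Therefore
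$$\|(F_{-\chi}^T-I)Q\|\le C_0\|e^{-\chi(b-1)}-1\|_{24/n}=O(\chi^{-1/3}).$$
Also $Q\to Q_\infty$ strongly and $G$ is compact, so $QGQ\to G_0$ in norm. It follows that $\|D_1\|\to0$.

Put $\mu_k=e^{2(\chi-\chi_k)}$. Since $\phi\in\mathcal K$, Step 1 and Proposition 3 give
$$\|S_0^{-1/2}e^\chi\phi\|^2=\sum_k\frac{|c_k|^2\mu_k}{1+\mu_k}=O(\chi),\qquad \|S_0^{-1}e^\chi\phi\|^2=\sum_k\frac{|c_k|^2\mu_k}{(1+\mu_k)^2}=O(1).$$
By the first bound, the negligible errors change (2.6) by an exponentially small amount. By the second bound and the identity
$$(S_0+D_1)^{-1}=S_0^{-1}-S_0^{-1}\big[D_1-D_1(S_0+D_1)^{-1}D_1\big]S_0^{-1},$$
the term $D_1$ changes (2.6) by $o(1)$. We conclude that
$$q=1+\sum_k\frac{c_k^2\mu_k}{1+\mu_k}+o(1),\qquad E=\sum_k\frac{|c_k|^2\mu_k}{1+\mu_k}+o(1). \tag{3.4}$$

**Step 3: summation.** If $N<\infty$, then (3.2) and (3.4) give $q\to(-1)^N$ and $E\to2N$, which is (3.1).

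If $N=\infty$, let $\chi_n$ be the position nearest to $\chi$. By Proposition 3,
$$\sum_{k<n}\mu_k^{-1}+\sum_{k>n}\mu_k\to0.$$
By (3.2), $c_n^2=2(-1)^{n+1}+o(1)$ and $|c_n|^2=2+o(1)$. Since $2\mu_n/(1+\mu_n)=1+\tanh(\chi-\chi_n)$, we obtain
$$q=(-1)^n\tanh(\chi_n-\chi)+o(1),\qquad E=2n+1+\tanh(\chi-\chi_n)+o(1).$$
The right-hand sides of (3.1) have the same asymptotics. ∎

**Corollary.** *The fundamental energy is bounded if and only if $m<\infty$. It tends to zero if and only if $f=\psi_0(0)f_0$ with $f_0$ real. In that case*
$$q(\chi,\tau)=\gamma(\chi)+\frac{\psi_0(\chi)^2\,\Lambda(\tau)}{1+\Lambda(\tau)\int_0^\chi|\psi_0|^2ds},\qquad\Lambda(\tau)=\int_{-\infty}^\tau f_0^2. \tag{3.5}$$

*Proof.* The first two claims follow from Theorem 1 and Proposition 6. For such $f$ we have $A=0$ and $\Phi=\psi_0(\chi)f_0$, so Proposition 1 applied to $f1_{(-\infty,\tau)}$ gives (3.5). ∎

The corollary applies on any strip $\tau_0\le\tau\le\tau_1$, with $\gamma=q(\cdot,\tau_0)$. It therefore covers the boundary conditions of Ref. [8] whenever $q_2$ converges exponentially and $q_1\to0$ in $L^2(\tau_0,\tau_1)$. In (3.5), $q$ moves monotonically along a straight segment as $\tau$ increases, so such solutions are never breathers. The breather formulas of Ref. [8] use non-real eigenvalues $\xi$, which the self-adjoint problem (2.2) does not have.

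## 4. Soliton train asymptotics

### 4.1. Positions for an arbitrary pulse

Let $N=\infty$, and define
$$\delta_n=\operatorname{dist}(A^nv,\mathcal K_n),\qquad\text{so that}\qquad \delta_n^2=\frac{\mathcal D_{n+1}}{\mathcal D_n},\quad\mathcal D_n=\det\big((A^jv)^TA^kv\big)_{0\le j,k<n}.$$

**Theorem 2.** *As $n\to\infty$,*
$$\chi_n=\log\frac{2^{n+1/2}}{\delta_n}+o(1). \tag{4.1}$$

*Proof.* Gram–Schmidt orthogonalization gives real orthonormal vectors $e_n$ and monic polynomials $\pi_n$ of degree $n$ with $\pi_n(A)v=\delta_ne_n$. Here $\pi_n$ is the characteristic polynomial of the compression of $A$ to $\mathcal K_n$. By Proposition 5 its zeros $\xi_{n,i}$ are $o(1/n)$. Thus
$$M_n:=\prod_i(1+|\xi_{n,i}|)\to1,\qquad \pi_n(\xi)/\xi^n\to1\ \text{ uniformly for }|\xi|\ge\tfrac14.$$
Since $A$ is compact, $\|Ae_n\|\to0$, and so $\delta_{n+1}/\delta_n=e_{n+1}^TAe_n\to0$. We must show that $2\nu_n\sim4^{-n}\delta_n^2$.

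*Upper bound.* Put $\Omega=(1+z^2)^nb$. For $\eta'\perp\mathcal K_n$ let $\eta=\Omega(A^T)^{-1}\eta'$. These vectors $\eta$ form a subspace of codimension $n$. By Proposition 4, $\|\eta-\eta'\|\le C\|\eta'\|/n$. Orthogonality to $\mathcal K_n$ gives
$$\pi_n(\xi)\,\eta'^T(\xi-A)^{-1}v=\delta_n\,\eta'^T(\xi-A)^{-1}e_n.$$
Apply Cauchy's formula to $z^k/\Omega$ on $|\xi|=\frac12$, and use $\xi(1+z^2)=2z$ and $d\xi/\xi=b\,dz/z$. This yields
$$\eta^TZ^kv=\frac{2^{-n}\delta_n}{2\pi i}\oint z^{k-n}\,\Theta\,\frac{dz}z,\qquad\Theta=\frac{\xi^n}{\pi_n(\xi)}\,\eta'^T(I-A/\xi)^{-1}e_n.$$
For large $n$, $\Theta$ is holomorphic in $1/\xi=(z+z^{-1})/2$ on $|1/\xi|\le4$. We may therefore move the contour to $|z|=1$, where $|\Theta|\le(1+o(1))\|\eta'\|$. Bessel's inequality gives
$$2\eta^*W\eta=\sum_k|\eta^TZ^kv|^2\le(1+o(1))\,4^{-n}\delta_n^2\|\eta\|^2.$$
By the min–max principle, $2\nu_n\le(1+o(1))4^{-n}\delta_n^2$.

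*Lower bound.* Counting dimensions, we find a unit vector $\eta\in\operatorname{Ran}Q_n$ such that $\eta'=((I+Z^2)^n)^T\eta$ lies in $\mathcal K_{n+1}$. By Propositions 3 and 4, $\|\eta'\|\to1$. For $k\le n$, the function $(1+z^2)^n\pi_k(\xi)$ is a polynomial in $z$, bounded by $2^nM_k$ on $|z|=1$. The Cauchy–Schwarz inequality for its coefficients gives
$$\delta_k|\eta'^Te_k|=|\eta^T(I+Z^2)^n\pi_k(A)v|\le2^nM_k\sqrt{2\nu_n}. \tag{4.2}$$
Together with the upper bound, this shows that
$$\sum_{k<n}|\eta'^Te_k|^2\le C\sum_{k<n}(\delta_n/\delta_k)^2\to0.$$
Hence $|\eta'^Te_n|\to1$. Now (4.2) with $k=n$ gives $\delta_n\le(1+o(1))2^n\sqrt{2\nu_n}$. ∎

### 4.2. Chirped pulses and position shifts

Suppose that $f=0$ for $\tau<0$, that $f\in C^3[0,T]$, and that the chirp $w=\operatorname{Im}(\bar ff')$ does not vanish on $[0,T]$. Put $j=0$ if $v_0(0)\neq0$, and $j=1$ otherwise. In the second case $v_0'(0)\ne0$, because $w(0)\ne0$. Define
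$$\ell(\tau)=\int_0^\tau|w|^{1/2}d\sigma,\qquad\kappa=|v_0^{(j)}(0)|\,|w(0)|^{-(2j+1)/4}.$$

**Theorem 3.** *For each $\tau\in(0,T]$ the train is infinite, and as $n\to\infty$ its positions satisfy*
$$\chi_n(\tau)=\log\frac{2^{n+1}(2n+j)!}{\kappa\sqrt{\pi\ell(\tau)}}+(2n+j)\log\frac2{\ell(\tau)}+o(1). \tag{4.3}$$

We use the classical transformation operators [15, Ch. 1, §2]. Let $V$ be continuous on $[0,\ell]$ and let $\beta\in\mathbb R$. There is a Volterra operator $K$ with continuous kernel such that, for all $k$, the function $(I+K)\cos ks$ solves $-Y''+VY=k^2Y$ with $Y(0)=1$ and $Y'(0)=\beta$. Another such operator does the same for $k^{-1}\sin ks$, with $Y(0)=0$ and $Y'(0)=1$.

*Proof.* The train is infinite by Proposition 6. Truncate $f$ at $\tau$ and write $\ell=\ell(\tau)$. Use the Liouville variable $s=\ell(\sigma)$ and the unitary map $h\mapsto|w|^{-1/4}h$ onto $L^2(0,\ell)$. The operator $A$ keeps the form (2.5), and the transformed pulse is $C^2$ with $\operatorname{Im}(\bar ff_s)=\pm1$.

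It follows that $V=f_{ss}/f$ is real and continuous. The functions $x$, $y$ and $v_0$ solve $Y''=VY$. Moreover $A=\mp\mathcal R$, where $\mathcal Rh$ solves $Y''-VY=h$ with zero Cauchy data. The first nonzero Cauchy datum of $v_0$ has modulus $\kappa$.

Choose $K$ so that $v_0=\pm\kappa(I+K)s^j$. Let $\mathcal I$ denote integration from $0$. Comparing Taylor coefficients in $k^2$ gives
$$\mathcal R^n(I+K)s^j=(I+K)\mathcal I^{2n}s^j\qquad(n\ge0).$$
The powers $s^{2n+j}$ span a dense subspace, so $\mathcal R(I+K)=(I+K)\mathcal I^2$. Since $v-v_0\in\operatorname{Ran}A$, there is $h\in L^2$ with
$$(I+K)^{-1}v=\pm\kappa\,(s^j+\mathcal I^2h)=\pm\kappa\,(I+K_1)s^j.$$
Here $K_1$ is Volterra convolution with $\mathcal I^{1-j}h$, and it commutes with $\mathcal I$. Writing $M=2n+j$, we obtain
$$A^nv=\pm\kappa\,\mathcal V\,\frac{s^M}{M!},\qquad\mathcal V=(I+K)(I+K_1).$$
The operator $\mathcal V$ is invertible, and $\mathcal V-I$ is compact.

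Orthonormalizing $s^j,s^{j+2},\dots$ in $L^2(0,\ell)$ gives the Legendre polynomials $L_n$ of degree $2n+j$ in $s/\ell$. From their leading coefficients, the distance from $s^M/M!$ to the span of the preceding powers is
$$d_n=\frac{(2\ell)^MM!}{(2M)!}\sqrt{\frac\ell{2M+1}}\sim\sqrt{\frac{\pi\ell}2}\,\frac{(\ell/2)^M}{M!}.$$
The distance from $\mathcal VL_n$ to $\operatorname{span}\{\mathcal VL_k:k<n\}$ is at most $\|\mathcal VL_n\|$. Pairing with $(\mathcal V^T)^{-1}L_n$ shows that it is at least $\|(\mathcal V^T)^{-1}L_n\|^{-1}$. Both bounds tend to $1$, because $L_n\to0$ weakly. Thus $\delta_n\sim\kappa d_n$, and Theorem 2 gives (4.3). ∎

Formula (4.3) gives the trajectories of the solitons in the $\chi\tau$-plane. It has three consequences.

(a) *Spacing.* Neighboring solitons are separated by
$$\chi_{n+1}-\chi_n=\log\frac{32n^2}{\ell(\tau)^2}+o(1).$$

(b) *Energy.* With $M=2n+j$, Stirling's formula gives $\chi_n=M\log\big(2\sqrt2M/(e\ell)\big)+O(\log M)$. By Theorem 1, $E=E_*+O(1)$, where
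$$E_*\log\frac{2\sqrt2\,E_*}{e\,\ell(\tau)}=\chi.$$
In particular $E\sim\chi/\log\chi$ for every $\tau\in(0,T]$. So the fraction of the fundamental energy outside any neighborhood of the leading edge $\tau=0$ tends to zero.

(c) *Shift caused by the incoming field.* Compare the train on the background $\gamma$ with the train on $\gamma\equiv1$, for which $\psi_0(0)=1$. If $j=0$ in both cases, the $n$-th soliton is displaced by $\Delta+o(1)$, where
$$\Delta=\log\left|\frac{\operatorname{Im}f(0)}{\operatorname{Im}\big(\overline{\psi_0(0)}f(0)\big)}\right|.$$
For real $\gamma$ we have $\psi_0(0)=\exp\int_0^\infty(\gamma-1)$, so that $\Delta=\int_0^\infty(1-\gamma)\,d\chi$ independently of the pulse. For example, an incoming black soliton $\gamma=\tanh(\chi-a)$ shifts the train by $\log(1+e^{2a})$.

## 5. Conclusions

We have described the large-distance limit of the SHG equation on a nonzero second harmonic background, for every pulse of finite energy.

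First, the second harmonic resolves into black solitons, and each of them raises the fundamental energy by $2|g|$ in the original variables. Their number is fixed by the phase of the pulse, and it is infinite unless that phase is piecewise constant.

Second, the positions in an infinite train are determined up to $o(1)$ by Gram determinants of the data. For smooth chirped pulses they are explicit, including the shift caused by the incoming field.

Third, the solutions with a decaying fundamental wave are exactly those in (3.5).

The limits are taken at fixed $\tau$, and no rate is claimed for the errors. The fundamental wave is described through its integrated intensity. Its pointwise profile, uniformity in $\tau$, and backgrounds that converge more slowly than exponentially are not treated here.
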